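# The four types of weakly maximal subgroups of branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leemann proved that a weakly maximal subgroup of the first Grigorchuk group, or of a torsion GGS group, is either generalized parabolic or has a block structure. We show that in an arbitrary branch group there are four possible types. We describe the weakly maximal subgroups of all branch multi-GGS groups, and we extend Leemann's theorem to all torsion Grigorchuk groups. We also disprove a conjecture of Leemann and answer two of his questions.

## 1. Introduction

### 1.1. Notation

Let $T$ be a locally finite spherically homogeneous rooted tree in which every vertex has at least two children. Write $L_n$ for its $n$th level, $X$ for its boundary, and $X_v$ for the cylinder below a vertex $v$. Groups act on the left.

For $G\le\operatorname{Aut}T$ and a clopen set $Y\subseteq X$, let $R(Y)$ be the group of elements of $G$ supported in $Y$. We also regard it as a group of homeomorphisms of $Y$. Put $R_n=\prod_{v\in L_n}R(X_v)$. The group $G$ is *branch* if it is level-transitive and every $R_n$ has finite index.

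The *section* $H_v$ of $H\le G$ is the group induced on $X_v$ by the stabilizer of $v$ in $H$. The orbit closures of $H$ partition $X$, and $H$ acts minimally on each. We say that $H$

- is *almost level-transitive* if all its orbit closures are open;
- has *big sections* if $[G_v:H_v]<\infty$ for all $v$ in some level;
- is *micro-supported* if $H\cap R(X_v)\neq1$ for all $v$.

A subgroup is *weakly maximal* if it is maximal among subgroups of infinite index. In a finitely generated group, every subgroup of infinite index lies in a weakly maximal one.

### 1.2. Previous results

In a branch group, stabilizers of points of $X$ are weakly maximal [BG], and further examples were found in [BLN]. Leemann [L, Theorem 1.5] proved that all *generalized parabolic* subgroups are weakly maximal. These are the setwise stabilizers of closed non-open sets $C\subset X$ on which the stabilizer acts minimally.

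The best classification known to us is [L, Theorem 1.13]. It says that if $G$ is the first Grigorchuk group or a torsion GGS group, the following are equivalent for a weakly maximal subgroup $W$:

1. $W$ has a block structure;
2. $W$ has big sections;
3. $W_v=G_v$ for all $v$ in some level;
4. $W$ is not micro-supported;
5. $W$ is almost level-transitive;
6. $W$ is not generalized parabolic;
7. $W$ is finitely generated.

Here a *block structure* means that $W$ is virtually a finite product of groups supported on disjoint finite families of cylinders, each group projecting injectively onto a finite-index subgroup of $G_v$ on each of its cylinders $X_v$.

The proof relies on [FGLN], which assumes self-similarity, tree-primitivity and the subgroup induction property. For general branch groups, [L, Theorem 6.17] gives only some of the implications.

For maximal subgroups, Francoeur [F] proved that a maximal subgroup of infinite index in a branch group is branch. There are no such subgroups in torsion Grigorchuk groups and torsion GGS groups [P1, P2], in torsion multi-GGS groups [AKT], or in non-torsion GGS groups [FT].

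### 1.3. New results

A homeomorphism $f:Y\to Y'$ of clopen sets is *commensurating* if $fR(Y)f^{-1}\cap R(Y')$ has finite index in both groups. Consider the following data:

- a finite partition of $X$ into non-empty clopen *pieces* $Y_i$;
- a partition of the indices into *classes*;
- for $i,j$ in the same class, commensurating homeomorphisms $f_{ji}:Y_i\to Y_j$ with $f_{kj}f_{ji}=f_{ki}$.

The union $\mathcal E$ of the graphs of the $f_{ji}$ is an equivalence relation on $X$, which we call a *gluing*. It is *trivial* if it is equality. A non-trivial gluing is *irreducible* if no smaller non-trivial gluing is invariant under $\operatorname{Stab}_G(\mathcal E)$.

For a clopen set $U$, a subgroup $H\le G$ is *$U$-full* if it contains every $g\in G$ that, near each point of $U$, agrees with some element of $H$.

**Theorem A.** *Let $G$ be any branch group. Every weakly maximal subgroup $W$ is of exactly one of the following types.*

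- ***Parabolic:*** *$W$ is generalized parabolic.*
- ***Affine:*** *$W$ is the preimage of a weakly maximal subgroup of a virtually abelian quotient of $G$.*
- ***Diagonal:*** *$W=\operatorname{Stab}_G(\mathcal E)$ for an irreducible gluing $\mathcal E$.*
- ***Wreath:*** *there is a non-empty clopen set $U$, called the support, such that $W$ acts minimally on $U$, is $U$-full, and $W_v$ is a branch group of infinite index in $G_v$ whenever $X_v\subseteq U$.*

*The types are distinguished as follows.*

| type | almost level-transitive | big sections | micro-supported |
|---|---|---|---|
| parabolic | no | no | yes |
| affine | yes | yes | yes |
| diagonal | yes | yes | no |
| wreath | yes | no | yes |

*Moreover, the stabilizer of a non-trivial gluing is weakly maximal if and only if the gluing is irreducible and $G$ is just infinite.*

Diagonal subgroups have a block structure with clopen sets in place of cylinders (Lemma 3.1).

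Following [L], let $\partial\mathrm{NR}(W)$ be the set of $\xi\in X$ such that $W\cap R(X_v)$ has infinite index in $R(X_v)$ whenever $\xi\in X_v$. Leemann conjectured that a weakly maximal $W$ always acts minimally on this set [L, Conjecture 4.8]. He also asked whether conditions 2 and 4 above are always equivalent [L, Question 6.19].

**Corollary B.** *Let $G$ be a branch group.*

1. *If $G$ is just infinite, conditions 2 and 4 are equivalent for weakly maximal subgroups. If $G$ is finitely generated and not just infinite, they are not.*
2. *If $G$ is just infinite and $W$ is weakly maximal, then $\partial\mathrm{NR}(W)$ consists of at most two orbit closures.*
3. *Two orbit closures occur in every finitely generated just infinite regular branch group. In particular, the conjecture fails for the first Grigorchuk group.*

The Hanoi towers group is a finitely generated branch group that is not just infinite [BSZ].

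We next describe the wreath type in multi-GGS groups. Let $p$ be an odd prime and $T$ the tree of words over $\mathbb F_p$. Define $g|_v$ by $g(vw)=g(v)\,g|_v(w)$. Let $E\ne0$ be a vector space of functions $\mathbb F_p\setminus\{0\}\to\mathbb F_p$. For $e\in E$ put
$$a(xw)=(x+1)w,\qquad b_e(0w)=0\,b_e(w),\qquad b_e(xw)=x\,a^{e(x)}(w)\quad(x\neq0).$$
The *multi-GGS group* is $G_E=\langle a,\ b_e\ (e\in E)\rangle$. It is a GGS group when $\dim E=1$. It is branch unless $E$ is the space of constant functions [TU]. It is torsion exactly when $s(e)=\sum_xe(x)$ vanishes on $E$.

There are homomorphisms $\alpha:G_E\to\mathbb F_p$ and $\beta:G_E\to E$ with $\alpha(a)=1$, $\alpha(b_e)=0$, $\beta(a)=0$ and $\beta(b_e)=e$. Put $\chi=\alpha-s\beta$.

Let $\theta$ be either $\chi$ or $\lambda\beta$ with $0\ne\lambda\in E^*$. For a non-empty clopen set $U$ and a function $\phi:T\to\mathbb F_p$, let $W(U,\theta,\phi)$ be the group of $g\in G_E$ such that $gU=U$ and
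$$\theta(g|_v)=\phi(gv)-\phi(v)\quad\text{for all but finitely many }v\text{ with }X_v\subseteq U.$$
Let $\mathcal W$ be the family of those groups $W(U,\theta,\phi)$ that act minimally on $U$.

**Theorem C.** *Let $G=G_E$ be branch. Its weakly maximal subgroups are exactly the generalized parabolic subgroups, the stabilizers of irreducible gluings, and the maximal members of $\mathcal W$. The last are those of wreath type. Moreover:*

1. *If $G$ is torsion, the maximal members are exactly the conjugates of the members $W(U,\lambda\beta,0)$.*
2. *If $G$ is a non-torsion GGS group, they are exactly the members $W(U,\chi,\phi)$.*
3. *The wreath type is absent if and only if $G$ is a torsion GGS group.*
4. *Every maximal subgroup of $G$ has finite index.*

So a branch group with no maximal subgroup of infinite index can have a weakly maximal subgroup that is both micro-supported and almost level-transitive. This answers [L, Question 6.20] negatively. Part 4 was suggested in the introduction of [AKT]. It appears to be new when $G$ is non-torsion and $\dim E\ge2$.

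**Theorem D.** *Conditions 1–7 are equivalent for the weakly maximal subgroups of every torsion Grigorchuk group $G_\omega$.*

For a general branch group, Theorem A gives the structure of the wreath type but does not list its members.

The use of fullness extends an argument of [F]. The comparison of kernels in Section 3 is in the spirit of [F, GLN, FGLN]. The length reductions in Section 5 follow the strategy of [P2, AKT, FT].

## 2. Preliminaries

Let $G$ be a branch group. We use two standard facts; see [G], [F, §2] or [FGLN, §3].

**(S1)** Let $Q$ and $M$ be groups of homeomorphisms, with $Q$ normalizing $M$. If $Q$ is supported in $V$ and $gV\cap V=\emptyset$ for some $g\in M$, then $Q'\le M$. Indeed, $[[q,g],r]=[q,r]$ for $q,r\in Q$.

**(S2)** We have $R_n''\ne1$ for all $n$, and every non-trivial normal subgroup of $G$ contains some $R_n'$. In particular, proper quotients of $G$ are virtually abelian.

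We also use Rubin's theorem [R]. Call a group of homeomorphisms of a Cantor set *locally dense* if, for every open $V$ and $\xi\in V$, the orbit of $\xi$ under the elements supported in $V$ has closure with non-empty interior. The theorem says that every isomorphism between two such groups is induced by a unique homeomorphism.

Let $Y$ be a non-empty clopen set. Call a group of homeomorphisms of $Y$ *large* if it contains $N\cap R(Y)$ for some $1\neq N\trianglelefteq G$. Equivalently, it contains $R(X_v)'$ for all sufficiently deep $v$ with $X_v\subseteq Y$.

**Lemma 2.1.**

1. *A finite-index subgroup of $R(Y)$ is large, and its orbit closures in $Y$ are open. A subgroup of $G$ with big sections is almost level-transitive.*
2. *Every non-trivial normal subgroup of $G$ has big sections.*
3. *If $H_1$ and $H_2$ are large, so is $[H_1,H_2]$. In particular, $R(Y)$ is not virtually abelian.*
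4. *A group of homeomorphisms of $Y$ that has no global fixed point and is normalized by a large group is large.*

*Proof.* (1) If $H$ has finite index in $R(Y)$, then $H\times R(X\setminus Y)$ has finite index in $G$. It therefore contains a non-trivial normal subgroup. It also has boundedly many orbits on the levels, so it has finitely many orbit closures, all open. For the last assertion, apply this to $H_v\cap R(X_v)$.

(2) Such a subgroup $N$ fixes no point, because $G$ acts minimally. By compactness it fixes no vertex of some level. If $g\in N$ moves $v$ and $r\in R(X_v)$, then $rgr^{-1}g^{-1}\in N$ agrees with $r$ on $X_v$. So $N_v$ contains $R(X_v)$, which has finite index in $G_v$.

(3) The commutator contains $R_n''\cap R(Y)$ for large $n$.

(4) By compactness, every sufficiently deep cylinder $X_v\subseteq Y$ is moved off itself by some element of the group. By (S1), the group contains $R(X_v)''$ for all deep such $v$. ∎

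## 3. Gluings

The *support* of a gluing is the union of the pieces whose class has at least two elements. Restrictions of commensurating homeomorphisms to clopen sets are commensurating, so the pieces of a gluing can be refined.

**Lemma 3.1.** *Let $\mathcal E$ be a gluing with support $U$. Put $S=\operatorname{Stab}_G(\mathcal E)$ and $D=S\cap\prod_iR(Y_i)$.*

1. *$D$ has finite index in $S$. It is a direct product $\prod_ID_I$ over the classes, where $D_I$ restricts isomorphically onto a finite-index subgroup of $R(Y_i)$ for each $i\in I$. In particular, $S$ has big sections, and is finitely generated if $G$ is.*
2. *$S$ contains $R(X\setminus U)$, and $S\cap R(Y_i)=1$ if $Y_i\subseteq U$. So $S$ has infinite index if $\mathcal E$ is non-trivial.*
3. *Every $S$-invariant gluing is contained in $\mathcal E$.*

*Proof.* An element of $\prod_i R(Y_i)$ preserves $\mathcal E$ exactly when it commutes with all the $f_{ji}$. This gives (1), with $D_I$ restricting onto $\bigcap_{j\in I}f_{ij}R(Y_j)f_{ji}$.

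The first claim of (2) is clear. If $g\in S\cap R(Y_i)$ and $j\ne i$ is in the class of $i$, then $g$ sends $(\xi,f_{ji}\xi)$ to $(g\xi,f_{ji}\xi)$. Hence $g\xi=\xi$ for all $\xi\in Y_i$.

For (3), let $(\xi,\eta)\notin\mathcal E$, with $\eta\in Y_i$ and $i\in I$. Choose a clopen neighbourhood $V\subseteq Y_i$ of $\eta$ containing no point equivalent to $\xi$. The elements of $D_I$ whose restriction to $Y_i$ is supported in $V$ fix $\xi$. By Lemma 2.1(1), they move $\eta$ to infinitely many points. Gluings have finite equivalence classes, so no $S$-invariant gluing contains $(\xi,\eta)$. ∎

**Proposition 3.2.** *If $H\le G$ has big sections, then $H$ contains a non-trivial normal subgroup of $G$ or preserves a non-trivial gluing.*

*Proof.* Choose $n\ge1$ such that the level-$n$ sections of $H$ have finite index, and put $H_0=H\cap R_n\trianglelefteq H$. The orbit closures $Y_1,\dots,Y_m$ of $H_0$ are clopen, and each lies in a level-$n$ cylinder. Let $P_i$ be the group induced by $H_0$ on $Y_i$, and let $K_i$ be the kernel of $H_0\to P_i$.

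If $Y_i\subseteq X_v$ with $v\in L_n$, then $(H_0)_v$ and $R(Y_i)\times R(X_v\setminus Y_i)$ both have finite index in $R(X_v)$. So $P_i\cap R(Y_i)$ has finite index in both $P_i$ and $R(Y_i)$. By Lemma 2.1, $P_i$ is large, locally dense and not virtually abelian.

Since $P_i$ acts minimally, its non-trivial normal subgroups have no fixed point, and so are large. By (S2), every proper quotient of $P_i$ is virtually abelian. Consequently $K_j\le K_i$ implies $K_j=K_i$.

Put $i$ and $j$ in the same class if $K_i=K_j$. For such a pair, Rubin's theorem gives a unique $H_0$-equivariant homeomorphism $f_{ji}:Y_i\to Y_j$. It conjugates $P_i$ to $P_j$, so it is commensurating. By uniqueness, these maps define a gluing and are permuted under conjugation by $H$. If this gluing is non-trivial, we are done.

Otherwise, fix $i$. For each $j\ne i$, the group $K_j$ induces a non-trivial normal subgroup of $P_i$, hence a large group. An iterated commutator of all the $K_j$ with $j\ne i$ lies in each of them, so it is supported in $Y_i$. It is large by Lemma 2.1(3). Thus $H\cap R(Y_i)$ is large for every $i$, and $H$ contains $R_k'$ for large $k$. ∎

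## 4. Proofs of Theorem A and Corollary B

**Lemma 4.1.** *Suppose $H\le G$ acts minimally on a non-empty clopen set $U$ and is $U$-full. Then $H$ contains $R(X\setminus U)$, is almost level-transitive and is micro-supported. Moreover, $H_v$ is a branch group whenever $X_v\subseteq U$.*

*Proof.* Elements of $R(X\setminus U)$ agree with the identity on $U$, so they lie in $H$. Hence all orbit closures of $H$ are open, and all its sections are infinite.

Each component of an element $h\in H\cap R_n$ agrees locally with $h$ or with $1$. Therefore
$$H\cap R_n=\prod_{v\in L_n}\bigl(H\cap R(X_v)\bigr).$$
This group has finite index in $H$, so $H\cap R(X_v)$ has finite index in $H_v$ and is non-trivial. If $X_v\subseteq U$, then $H_v$ is level-transitive, and the displayed equality for all $n$ shows that it is branch. ∎

### Proof of Theorem A

Let $W$ be weakly maximal.

**Case 1: $W$ has a non-open orbit closure $C$.** Finite-index subgroups have open orbit closures, so $\operatorname{Stab}_G(C)$ has infinite index. It therefore equals $W$, which is parabolic.

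**Case 2: $W$ is almost level-transitive and does not have big sections.** The set of vertices $v$ with $[G_v:W_v]=\infty$ is $W$-invariant, meets every level, and is closed under taking ancestors. By König's lemma it contains a ray. Let $U$ be the orbit closure of this ray. Then $U$ is clopen, and $[G_v:W_v]=\infty$ whenever $X_v$ meets $U$.

Take any $n$ such that $U$ is a union of level-$n$ cylinders. Let $W^{(n)}$ consist of the $g\in G$ that agree, on each of these cylinders, with some element of $W$. Such elements permute these cylinders, so $W^{(n)}$ is a group containing $W$. It has the same sections as $W$ on these cylinders, so it has infinite index. Hence $W^{(n)}=W$.

By compactness, $W$ is $U$-full. By Lemma 4.1, it is of wreath type.

**Case 3: $W$ has big sections.** If $W$ contains a non-trivial normal subgroup of $G$, it is affine by (S2). Otherwise Proposition 3.2 and Lemma 3.1(2) give $W=\operatorname{Stab}_G(\mathcal E)$ for a non-trivial gluing $\mathcal E$. We show next that $\mathcal E$ is then irreducible.

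**The criterion for gluings.** Let $\mathcal E$ be non-trivial, and suppose that $W=\operatorname{Stab}_G(\mathcal E)$ is weakly maximal. If $\mathcal E'\subseteq\mathcal E$ is a non-trivial $W$-invariant gluing, then $W=\operatorname{Stab}_G(\mathcal E')$ by maximality. Lemma 3.1(3) gives $\mathcal E\subseteq\mathcal E'$. So $\mathcal E$ is irreducible.

To see that $G$ is just infinite, let $f:Y\to Y'$ be a map of the gluing between distinct pieces. Take any $n$ such that all pieces are unions of level-$n$ cylinders, and put $M=R_n'\cap R(Y)$. The group $fMf^{-1}$ has no fixed point in $Y'$ and is normalized by the large group $fR(Y)f^{-1}$. By Lemma 2.1(4),
$$fMf^{-1}\ge R_k'\cap R(Y')\quad\text{for some }k\ge n.$$

By Lemma 3.1(2), $R_k'\not\le W$. So $WR_k'$ has finite index in $G$, and so does $DR_k'$, with $D$ as in that lemma.

Suppose $dr\in R(Y)$ with $d\in D$ and $r\in R_k'$. On $Y'$ the element $d$ agrees with $r^{-1}$, so its restriction there lies in $fMf^{-1}$. Since $d$ commutes with $f$, its restriction to $Y$ lies in $M$. Hence $dr\in M$.

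Thus $M$ has finite index in $R(Y)$. By level-transitivity, $R_n'$ has finite index in $G$. This holds for all large $n$, so $G$ is just infinite by (S2).

Conversely, let $G$ be just infinite and $\mathcal E$ irreducible, and let $H\ge\operatorname{Stab}_G(\mathcal E)$ have infinite index. Then $H$ has big sections, so by Proposition 3.2 it preserves a non-trivial gluing $\mathcal E'$. Lemma 3.1(3) and irreducibility give $\mathcal E'=\mathcal E$. So $H=\operatorname{Stab}_G(\mathcal E)$.

**The table.** A non-open minimal set $C$ is nowhere dense, and its stabilizer contains $R(X_v)$ whenever $X_v\cap C=\emptyset$. With Lemma 2.1(1), this gives the first row. The second row follows from (S2) and Lemma 2.1, the third from Lemma 3.1, and the fourth from Lemma 4.1. The rows are distinct, so the types are mutually exclusive. ∎

### Proof of Corollary B

(1) By the table, the equivalence holds exactly when there is no weakly maximal subgroup of affine type. There is none if $G$ is just infinite. If $G$ is finitely generated and not just infinite, take a weakly maximal subgroup containing a non-trivial normal subgroup of infinite index.

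(2) In the parabolic case $\partial\mathrm{NR}(W)=C$, by Lemma 2.1(1). In the wreath and diagonal cases it is the support $U$, by Lemmas 4.1 and 3.1(2). So only the diagonal case needs an argument.

If $O$ is a $W$-invariant clopen set, then $\mathcal E\cap(O\times O)$, extended by equality, is a $W$-invariant gluing. Take for $O$ the union of the orbit closures of two distinct equivalent points. Irreducibility gives $U=O$.

(3) Here $G$ is self-similar and has a finite-index subgroup $K$ whose copy on each cylinder lies in $G$. Choose incomparable vertices $u,v$ of different levels. The map $u\xi\mapsto v\xi$ is commensurating, so it defines a gluing $\mathcal E_0$.

Let $W$ be a weakly maximal subgroup containing $\operatorname{Stab}_G(\mathcal E_0)$. It has big sections, so $W=\operatorname{Stab}_G(\mathcal E)$ with $\mathcal E$ non-trivial. By Lemma 3.1(3), $\mathcal E\subseteq\mathcal E_0$.

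Let $U$ be the support of $\mathcal E$. The involution of $U$ that exchanges equivalent points commutes with $W$. It scales the uniform measure by a constant $c\ne1$ on $U\cap X_u$, and by $c^{-1}$ on $U\cap X_v$. Since $W$ preserves the measure, these two non-empty clopen sets are $W$-invariant. ∎

## 5. Level-transitive subgroups of multi-GGS groups

Every multi-GGS group is level-transitive, contains all sections of its elements, and equals each of its own sections. In Sections 5 and 6, $G=G_E$ is branch. We use the following results of [GU] and [TU].

**(M1)** $G$ is just infinite, and every finite-index subgroup contains a level stabilizer. The stabilizer of $L_n$ has section $G$ at each vertex of $L_n$. Thus all deep sections of a finite-index subgroup equal $G$.

**(M2)** If $\dim E\ge2$, then $G$ contains the copy of $G'$ supported on any cylinder.

### 5.1. Length and germs

Put $A=\langle a\rangle$, $B=\{b_e:e\in E\}$ and $b^{(x)}=a^xba^{-x}$. Let $\ell(g)$ be the least number of letters from $B$ in a word over $A\cup B$ representing $g$. Then
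$$g=a^i\,b_{e_1}^{(x_1)}\cdots b_{e_m}^{(x_m)},\qquad m=\ell(g),$$
with consecutive $x_j$ distinct. The section of $b_e^{(x)}$ at $y$ is $b_e$ if $y=x$, and $a^{e(y-x)}$ otherwise. So $\ell(g|_x)\le\#\{j:x_j=x\}$, and
$$\sum_x\ell(g|_x)\le\ell(g),\qquad \ell(g|_x)=\ell(g)\ \Longrightarrow\ g\in AB^{(x)}.\tag{1}$$

It follows that all deep sections of $g$ lie in $A\cup B$. Along any ray $\xi$, they are eventually equal to one element of $B$, which we write $b_{\sigma(g,\xi)}$. We call $\sigma(g,\xi)\in E$ the *germ* of $g$ at $\xi$.

The function $\sigma(g,\cdot)$ has finite support, contained in the $G$-invariant set $\Omega=\{v0^\infty:v\in T\}$. It satisfies
$$\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi).$$
Hence $\beta(g)=\sum_\xi\sigma(g,\xi)$ defines the homomorphism $\beta$ of the introduction, while $\alpha$ records the action on $L_1$. The kernel of $(\alpha,\beta)$ is $G'$, because $G/G'$ is a quotient of $A\times B$.

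The expression for $g$ also gives
$$\sum_x\beta(g|_x)=\beta(g),\qquad\alpha(g|_y)=\sum_{x\ne y}\beta(g|_x)(y-x),\qquad\sum_x\chi(g|_x)=0.\tag{2}$$

If $\alpha(g)\ne0$, then $g^p|_x$ is the product of all the $g|_y$ in some order. So
$$\ell(g^p|_x)\le\ell(g),\qquad\beta(g^p|_x)=\beta(g),\qquad\alpha(g^p|_x)=s\beta(g).\tag{3}$$
By induction on the level, $\langle g\rangle$ is level-transitive if $\alpha(g)$ and $s\beta(g)$ are both non-zero.

Let $H\le G$ be level-transitive. Its sections on a given level are level-transitive and conjugate in $G$. By (2) and (3), $\beta(H_v)$ increases with the level of $v$. Write $F(H)$ for its eventual value. We have $F(H)\ne0$, since otherwise the middle formula of (2) would contradict transitivity on $L_2$.

### 5.2. The main proposition

Call any $G$-conjugate of a section of $H$ a *local group* of $H$. Sections of local groups are local groups.

**Proposition 5.1.** *Let $H\le G$ be level-transitive and put $F=F(H)$. Assume one of the following.*

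*(a) $s(F)=0$.*

*(b) $H$ is finitely generated, $F=E$, and $\chi(H_v)\ne0$ on infinitely many levels.*

*Then some local group of $H$ contains $G_F$ and has all its germs in $F$.*

*Proof.* Let $\mathcal D$ be the set of $e\in E$ such that $b_e$ lies in a local group. For $q\in G$, $b\in B$ and $x\in\mathbb F_p$,
$$(qbq^{-1})|_{q(x)}=q|_x\;b|_x\;(q|_x)^{-1}.\tag{4}$$
So if $0\ne e\in\mathcal D$, every deep section of $H$ contains a conjugate of $b_e$ and a conjugate of $A$.

**Step 1: under (a), $\mathcal D$ contains a non-zero element of $F$.**

Among all elements $h$ of sections of $H$ with $\beta(h)\ne0$, choose one of least length. By (3) we may assume $\alpha(h)=0$. Some $h|_x$ has non-zero image under $\beta$, so $\ell(h|_x)=\ell(h)$. By (1), $h\in B^{(x)}$.

**Step 2: under (b), $\mathcal D$ spans $E$.**

Fix a finite generating set of $H$, and let $\Gamma_n$ be its Schreier graph on $L_n$. Give the edge from $v$ to $gv$ the label $g|_v$. The labels of the closed paths at $v$ form $H_v$. The map $\Gamma_{n+1}\to\Gamma_n$ is a $p$-sheeted covering.

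For large $n$ all labels lie in $A\cup B$. Call an edge *singular* if its label lies in $B\setminus\{1\}$. A singular edge has exactly one singular lift, namely the one whose endpoints have last letter $0$. Other edges have none. We may therefore identify the sets of singular edges of all these graphs with one finite set $\Sigma$.

Let $\Delta_n$ be the graph obtained from $\Gamma_n$ by collapsing each component of the non-singular subgraph to a point. Its cycle space $Z_n\le\mathbb F_p^\Sigma$ is the image of the cycle space of $\Gamma_n$.

The transfer, which sends each edge to the sum of its lifts, takes cycles to cycles and preserves their images in $\mathbb F_p^\Sigma$. Hence $Z_n\le Z_{n+1}$. Choose $n$ large with
$$Z_{n-1}=Z_n=Z_{n+1},\qquad\beta(H_v)=E,\qquad\chi(H_v)\ne0\quad(v\in L_n).$$

Extend $\beta$ and $\chi$ linearly from labels to chains. By (2), $\chi$ vanishes on transfers. Take a cycle of $\Gamma_n$ on which $\chi$ is non-zero, and subtract the transfer of a cycle of $\Gamma_{n-1}$ with the same image in $\mathbb F_p^\Sigma$. The result has no singular edges, and $\chi$ is non-zero on it. So there is a closed non-singular path $\rho$, based at some vertex $r$, whose label generates $A$.

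The map $\beta$ factors through $Z_n$, which is spanned by the simple cycles of $\Delta_n$, including loops. It suffices to show that $\beta(\gamma)\in\mathcal D$ for each simple cycle $\gamma$.

Let $\pi$ be a shortest path in $\Delta_n$ from the image of $r$ to $\gamma$. By inserting non-singular edges, realize $\pi$ as a path in $\Gamma_n$ from $r$ to a vertex $u$, and $\gamma$ as a closed path at $u$, with label $h$. If $\pi$ is empty, take $u=r$.

Consider the closed path that follows $\pi$, $\gamma$, $\pi^{-1}$ and then a power of $\rho$, chosen so that the total label lies in $\ker\alpha$. All its $p$ lifts are closed. Their images lie in $Z_{n+1}=Z_n$ and are supported on $\pi\cup\gamma$, so they are multiples of $\gamma$.

Each singular edge of $\gamma$ is traversed once, and remains singular in exactly one lift. Hence they all remain singular in the same lift. The non-singular segments between consecutive ones therefore have labels in $A$ that fix the letter $0$, so these labels are trivial. Thus
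$$h=a^i\,b_{\beta(\gamma)}\,a^j\quad\text{for some }i,j.$$

If $\pi$ is empty, then $H_r$ contains $A$ and $h$, hence $b_{\beta(\gamma)}$. Otherwise, take the lift in which a given singular edge of $\pi$ remains singular on the outward journey. Its coefficient must be zero, so it is also singular on the return journey. The label of the path between these two traversals therefore fixes the letter $0$. That label is conjugate to $h$, so $i+j=0$. In both cases $\beta(\gamma)\in\mathcal D$.

**Step 3: some local group contains $\langle a,b\rangle$ with $1\ne b\in B$.**

A non-zero function with sum zero has at least two non-zero values. So, by Steps 1 and 2, one of the following two cases occurs.

*Case I: every function in $E$ is supported at one and the same point $k$.*

Then $B=\langle b\rangle$, and $b$ lies in a local group. Call $q\in G$ a *link* if some local group contains $A$ and $qbq^{-1}$. Links exist, and if $q$ is a link then so is every element of $AqB$. The first-level sections of a group containing $A$ coincide. So by (4), if $q$ is a link, so is $(q|_k)^{-1}q|_0$.

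Take a shortest link $q$. Then $\ell(q|_k)+\ell(q|_0)=\ell(q)$, so the factors $b^{(x)}_e$ in a shortest expression for $q$ all have $x\in\{0,k\}$. Since $-k\neq k$, elements of $B^{(k)}$ have trivial section at $0$. Thus $q|_0\in B$, and $(q|_k)^{-1}$ is a link. Minimality and (1) give $q\in AB^{(k)}$. So $q|_k\in B$, and $1$ is a link.

*Case II: there are $e_1,e_2\in\mathcal D$, possibly equal, and points $k_1\ne k_2$ with $e_i(k_i)\ne0$.*

Suppose the conclusion fails, and put $b_i=b_{e_i}$. Call $(t,g_1,g_2)\in G^3$ a *tripod* if some local group contains
$$tAt^{-1},\qquad g_1b_1g_1^{-1},\qquad g_2b_2g_2^{-1}.$$
Tripods exist. We may multiply all three entries on the left by one element, multiply $t$ on the right by an element of $A$, and multiply $g_i$ on the right by an element of $B$. Since the conclusion fails,
$$t^{-1}g_i\notin AB\quad\text{for every tripod and }i=1,2.\tag{5}$$

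Take any tripod of minimal weight $\ell(t)+\ell(g_1)+\ell(g_2)$, and arrange that $\alpha(t)=0$. Put $x_i=g_i(0)$ and $y_i=x_i+k_i$. Conjugate the local group by $t^{-1}$, so that it contains $A$, and apply (4). For $j=1,2$ we obtain a tripod
$$\tau_j=\bigl((t|_{y_j})^{-1}g_j|_{k_j},\ \ (t|_{x_1})^{-1}g_1|_0,\ \ (t|_{x_2})^{-1}g_2|_0\bigr).$$

If two of $y_j,x_1,x_2$ are equal to $x$, multiply $\tau_j$ on the left by $t|_x$. In all cases we get a tripod of weight at most
$$\sum_{x\in\{x_1,x_2,y_j\}}\ell(t|_x)+\ell(g_j|_{k_j})+\ell(g_1|_0)+\ell(g_2|_0),$$
where the sum is over distinct values. By (1) and minimality,
$$\sum_{x\in\{x_1,x_2,y_j\}}\ell(t|_x)=\ell(t),\qquad\ell(g_i|_0)=\ell(g_i)\quad(i\ne j).\tag{6}$$
Using both values of $j$ gives $g_1,g_2\in AB$. By minimality, $g_i=a^{x_i}$. So the last two entries of every minimal tripod lie in $A$, and
$$\tau_1=\bigl((t|_{y_1})^{-1},\ (t|_{x_1})^{-1},\ (t|_{x_2})^{-1}\bigr).$$

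Applying (5) to $\tau_1$ gives $y_1\ne x_2$. If $x_1=x_2$, then $y_1\ne y_2$, so (6) and (1) give $\ell(t|_{x_1})=\ell(t)$. Then $t\in B^{(x_1)}$ and $t^{-1}g_1\in AB$, contrary to (5).

Thus $x_1,x_2,y_1$ are distinct, and $\tau_1$ is itself minimal. Its last two entries lie in $A$, so $\ell(t|_{y_1})=\ell(t)$. Hence $t=b_{-d}^{(y_1)}$ for some $d\in E$, and $d\neq0$ by (5). We have shown that every minimal tripod satisfies
$$t^{-1}g_1\in A\,b_d\,a^{-k_1},\qquad\text{where }d=\beta(t^{-1}g_1)\ne0.\tag{7}$$

For $\tau_1$, the corresponding element is $t|_{y_1}(t|_{x_1})^{-1}=b_{-d}\,a^{d(-k_1)}$. It too satisfies (7), with $-d$ in place of $d$. Comparing the positions of the unique first-level section outside $\ker\beta$ gives $d(-k_1)=-k_1$.

The same argument, started from $\tau_1$, gives $-d(-k_1)=-k_1$. So $2k_1=0$, which is impossible because $p$ is odd.

**Step 4: conclusion.**

Let $L$ be a local group containing $Q=\langle a,b\rangle$ as in Step 3. Then $Q=Q_v\le L_v$ for every $v$. For $h\in L$, choose $q\in Q$ with $qh(v)=v$. Since $(qh)|_v=q|_{hv}\,h|_v$, we get $h|_v\in L_v$.

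The sections of $L$ on a given level are conjugate by elements of $Q$, so they are equal. Hence, if $F_0$ is the span of all germs of $L$, every deep section $L_v$ contains $G_{F_0}$. Its germs lie in $F_0$, so $F_0=\beta(L_v)=F$. ∎

## 6. Proof of Theorem C

If $H\le G$ acts minimally on a non-empty clopen set $U$, write $F_U(H)$ for the common value of $\beta(H_v)$ at deep vertices with $X_v\subseteq U$. It is non-zero.

**Lemma 6.1.** *Such a group $H$ has a finitely generated subgroup $L$ that acts minimally on $U$ and has $F_U(L)=F_U(H)$.*

*Proof.* Every deep section $H_v$ in $U$ contains a finitely generated level-transitive subgroup. If $s(F_U(H))=0$, this follows from Proposition 5.1(a). Otherwise $\alpha$ and $s\beta$ are both non-zero on $H_v$. A group is not a union of two proper subgroups, so both are non-zero on a single element, which is level-transitive.

Lift the generators to $H$. Add finitely many elements to obtain transitivity on the vertices of $U$ at the level of $v$, and to span $\beta(H_v)$. ∎

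We use the following observation repeatedly. Let $U$ be a union of level-$n$ cylinders that $H$ permutes transitively, and suppose $\theta(H_v)=0$ for these vertices $v$. The cocycle $(h,v)\mapsto\theta(h|_v)$ vanishes on stabilizers. So it has the form $\phi(hv)-\phi(v)$ on these vertices, with $\phi$ unique up to a constant.

**The wreath type lies in $\mathcal W$.** Let $W$ be weakly maximal of wreath type, with support $U$.

Every group $W(U,\theta,\phi)$ has infinite index. Otherwise it would be finitely generated, so $\theta$ would vanish on all its deep sections in $U$, contrary to (M1). It therefore suffices to show that $W$ is contained in such a group.

If $F_U(W)\ne E$, the observation gives
$$W=W(U,\lambda\beta,\phi)\quad\text{for any }\lambda\ne0\text{ vanishing on }F_U(W),\text{ and a suitable }\phi.\tag{8}$$

If $F_U(W)=E$, take $L\le W$ as in Lemma 6.1. For $w\in W$, the group $\langle L,w\rangle$ has finitely generated sections, and none in $U$ equals $G$. By Proposition 5.1(b), $\chi$ vanishes on all its deep sections in $U$. The resulting function $\phi$ is determined by $L$, up to a constant on each deep level. So one $\phi$ works for every $w$, and
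$$W=W(U,\chi,\phi).\tag{9}$$

**Members of $\mathcal W$ lie in subgroups of wreath type.** Let $V=W(U,\theta,\phi)\in\mathcal W$. It is $U$-full, so by Lemma 4.1 it is micro-supported and almost level-transitive. Since $G$ is just infinite, Theorem A shows that any weakly maximal $W\ge V$ is of wreath type.

As $R(X\setminus U)\le W$, the support of $W$ lies in $U$. It is $V$-invariant, so it equals $U$. With Theorem A and [L, Theorem 1.5], this proves the main assertion of Theorem C.

Suppose also that $W=W(U,\theta,\phi')$ with the same $\theta$. Lemma 6.1, applied to $V$, shows that $\phi-\phi'$ is constant on each deep level of $U$. Therefore
$$W=V.\tag{10}$$

**Part 2.** Let $\dim E=1$. Then $F_U(W)=E$ for every $W$ of wreath type, so the assertion follows from (9) and (10).

For part 1 we need to prescribe germs.

**Lemma 6.2.** *If $\dim E\ge2$, every finitely supported function $\psi:\Omega\to E$ equals $\sigma(h,\cdot)$ for some $h\in G$.*

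*Proof.* Use induction on $n$, for $\psi$ supported on $\{v0^\infty:v\in L_n\}$. For $n=0$, take $h\in B$.

For the inductive step, choose $h_x\in G$ realizing $\xi\mapsto\psi(x\xi)$, and put $k=\prod_xb_{\beta(h_x)}^{(x)}$. Then $\beta(k|_x)=\beta(h_x)$. Multiplying $h_x$ on the left by an element of $A$ does not change its germs, so we may also assume $\alpha(h_x)=\alpha(k|_x)$. Now $h_x\equiv k|_x$ modulo $G'$. By (M2), the automorphism fixing $L_1$ with sections $h_x$ lies in $G$. ∎

**Part 1.** Let $G$ be torsion, and let $W$ be of wreath type with support $U$. Put $F=F_U(W)$. By Proposition 5.1(a), after conjugating $W$ there is a deep vertex $v$ in $U$ such that $W_v$ contains $G_F$ and has all its germs in $F$. Since $W_v\neq G$, we have $0\neq F\ne E$. In particular $\dim E\ge2$.

For each vertex $u$ of $U$ on the level of $v$, choose $t_u\in W$ with $t_uv=u$. By Lemma 6.2, choose $h\in G$ with
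$$\sigma(h,t_u\xi)=-\sigma(t_u,\xi)\quad\text{for all such }u\text{ and all }\xi\in X_v.$$
Then each $ht_u$ has zero germs on $X_v$. If $w\in W$ sends $u$ to $u'$, then
$$hwh^{-1}=(ht_{u'})\,(t_{u'}^{-1}wt_u)\,(ht_u)^{-1},$$
and the middle factor fixes $v$. So all germs of $hWh^{-1}$ on $hU$ lie in $F$. For $\lambda\ne0$ vanishing on $F$, this says $hWh^{-1}\le W(hU,\lambda\beta,0)$. Equality follows from weak maximality.

Conversely, let $V=W(U,\lambda\beta,0)\in\mathcal W$, and let $W\ge V$ be weakly maximal. Since $0\ne F_U(V)\le\ker\lambda$, we have $\dim E\ge2$.

For $e\in\ker\lambda$, (M2) shows that $V$ contains the copy of $b_e^{(1)}b_e^{-1}\in G'$ on every cylinder in $U$. Taking sections gives $F_U(V)=\ker\lambda$. We showed above that $F_U(W)\ne E$, so $F_U(W)=\ker\lambda$. Now (8) and (10) give $W=V$.

**Part 3.** The proof of part 1 shows that a torsion GGS group has no subgroup of wreath type. In the other cases it suffices to show that $\mathcal W$ is non-empty.

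If $\dim E\ge2$, then $W(X,\lambda\beta,0)$ contains the level-transitive group $G_{\ker\lambda}$. If $s(e)\ne0$ for some $e$, then $\langle ab_e\rangle$ is level-transitive. By (3), $\chi$ vanishes on its sections below the root, so it lies in some $W(X,\chi,\phi)$.

**Part 4.** A maximal subgroup $M$ of infinite index is weakly maximal and satisfies $MG'=G$. Choose a finitely generated $L\le M$ with $LG'=G$.

By (M1), all finite quotients of $G$ are $p$-groups, so $L$ is dense in the profinite topology. Hence $L$ is level-transitive and all its sections are dense. By Proposition 5.1(b), its sections on some level equal $G$.

So $M$ has big sections and is the stabilizer of a gluing. A gluing is closed in $X\times X$, so $M$ is closed in the profinite topology. This contradicts density. ∎

## 7. Proof of Theorem D

Let $E=\mathbb F_2^2$. Let $\omega=(\omega_n)_{n\ge0}$ be a sequence of non-zero linear forms on $E$ in which each of the three forms occurs infinitely often. On the binary tree, let $a$ change the first letter, and let $b_{e,n}$ fix $L_1$, with
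$$b_{e,n}|_0=b_{e,n+1},\qquad b_{e,n}|_1=a^{\omega_n(e)}.$$
Put $G^{[n]}=\langle a,\ b_{e,n}\ (e\in E)\rangle$ and $G=G_\omega=G^{[0]}$.

Each $G^{[n]}$ is a just infinite branch $2$-group, and $G_v=G^{[n]}$ for $v\in L_n$ [BGS]. By Pervova's theorem [P1, P2], the maximal subgroups of $G^{[n]}$ have finite index, hence index $2$. So no proper subgroup maps onto its abelianization.

Germs and the abelianization map $(\alpha,\beta):G^{[n]}\to\mathbb F_2\oplus E$ are defined as in Section 5.1. For $h\in G^{[n]}$, formula (2) becomes
$$\beta(h)=\beta(h|_0)+\beta(h|_1),\qquad\alpha(h|_x)=\omega_n\beta(h|_{1-x}).\tag{11}$$

**An almost level-transitive subgroup $H$ has $H_v=G_v$ for all deep $v$.** By passing to sections, we may assume that $H$ is level-transitive. For $v\in L_n$, let $I_n$ be the image of $H_v$ in $\mathbb F_2\oplus E$, and put $F_n=\beta(H_v)$.

For $h\in H_v$, either $h|_0$ and $h|_1$ both lie in sections of $H$, or their product does. So by (11),
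$$I_{n+1}\supseteq\{(\omega_n(e),e):e\in F_n\}.\tag{12}$$
In particular, the $F_n$ increase. Level-transitivity and (11) give $\omega_n(F_{n+1})\ne0$. All three forms occur infinitely often, so $F_n=E$ for large $n$.

Choose $n$ large with $\omega_{n-1}\ne\omega_n$, and let $0\ne e\in\ker\omega_{n-1}$. By (12), some $h\in H_v$ with $v\in L_n$ has image $(0,e)$. Then
$$\alpha(h|_0)+\omega_n\beta(h|_0)=\omega_n(e)\ne0.$$
So $I_{n+1}$ strictly contains the index-two subgroup in (12). Hence the sections of $H$ on $L_{n+1}$ equal $G^{[n+1]}$.

By Theorem A, every weakly maximal subgroup is therefore parabolic or diagonal. Conditions 2–6 hold exactly for the diagonal ones, and these satisfy condition 7 by Lemma 3.1. Condition 1 implies condition 4 in every branch group [L, Theorem 6.17]. Two points remain.

**Parabolic subgroups are not finitely generated.** Suppose that the parabolic subgroup $W=\operatorname{Stab}_G(C)$ has a finite generating set. The generators have non-zero germs at only finitely many points.

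The sets of points at a given positive distance from $C$ are clopen and $W$-invariant. Infinitely many of them are non-empty, because $C$ is not open. Choose one that avoids those finitely many points, and a cylinder $X_u$ in it.

All germs of $W$ on $X_u$ vanish. So $W_u$ is a finitely generated group in which every element has trivial sections on all deep levels. Such a group is finite. But $W_u$ contains the infinite group $R(X_u)$, a contradiction.

**The pieces of a gluing can be chosen to be cylinders.** Recall that a *block* for a group is a non-empty set whose translates are equal to it or disjoint from it.

First, every clopen block $Z$ for a group $G^{[n]}$ is a cylinder. By passing to the smallest cylinder containing $Z$, we may assume that $Z$ meets both first-level cylinders. Let $Z$ be a union of level-$m$ cylinders. After translating it, we may assume $X_{0^m}\subseteq Z$. Its stabilizer then contains all the $b_{e,n}$ and an element outside $\ker\alpha$. So the stabilizer maps onto the abelianization and is the whole group. Hence $Z$ is the whole boundary.

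Now let $f:Y\to Y'$ be a map of a gluing, and let $D$ be as in Lemma 3.1. Choose a level on which $D_v=G_v$ for all $v$. For every sufficiently deep $X_u\subseteq Y$, the set $f(X_u)$ lies in one cylinder $X_v$ of that level. It is a block for $D$, because $D$ commutes with $f$. So it is a block for $G_v$, and hence a cylinder.

We may therefore refine the pieces to cylinders. Lemma 3.1(1) then gives condition 1 for every diagonal subgroup. ∎

## References

[AKT] T. Alexoudas, B. Klopsch, A. Thillaisundaram, *Maximal subgroups of multi-edge spinal groups*, Groups Geom. Dyn. 10 (2016), 619–648.

[BG] L. Bartholdi, R. Grigorchuk, *On parabolic subgroups and Hecke algebras of some fractal groups*, Serdica Math. J. 28 (2002), 47–90.

[BGS] L. Bartholdi, R. Grigorchuk, Z. Šunić, *Branch groups*, Handbook of Algebra, Vol. 3, North-Holland, 2003, 989–1112.

[BLN] K. Bou-Rabee, P.-H. Leemann, T. Nagnibeda, *Weakly maximal subgroups in regular branch groups*, J. Algebra 455 (2016), 347–357.

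[BSZ] L. Bartholdi, O. Siegenthaler, P. Zalesskii, *The congruence subgroup problem for branch groups*, Israel J. Math. 187 (2012), 419–450.

[F] D. Francoeur, *On maximal subgroups of infinite index in branch and weakly branch groups*, arXiv:2004.01696.

[FGLN] D. Francoeur, R. Grigorchuk, P.-H. Leemann, T. Nagnibeda, *On the structure of finitely generated subgroups of branch groups*, arXiv:2402.15496.

[FT] D. Francoeur, A. Thillaisundaram, *Maximal subgroups of non-torsion Grigorchuk–Gupta–Sidki groups*, arXiv:2005.02346.

[G] R. Grigorchuk, *Just infinite branch groups*, New Horizons in pro-$p$ Groups, Birkhäuser, 2000, 121–179.

[GLN] R. Grigorchuk, P.-H. Leemann, T. Nagnibeda, *Finitely generated subgroups of branch groups and subdirect products of just infinite groups*, arXiv:2006.16121.

[GU] A. Garrido, J. Uria-Albizuri, *Multi-GGS groups have the congruence subgroup property*, arXiv:1701.00440.

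[L] P.-H. Leemann, *Weakly maximal subgroups of branch groups*, arXiv:1910.06399. Numbering follows the revised version, which cites [FGLN].

[P1] E. Pervova, *Everywhere dense subgroups of a group of tree automorphisms*, Tr. Mat. Inst. Steklova 231 (2000), 356–367.

[P2] E. Pervova, *Maximal subgroups of some non locally finite $p$-groups*, Internat. J. Algebra Comput. 15 (2005), 1129–1150.

[R] M. Rubin, *On the reconstruction of topological spaces from their groups of homeomorphisms*, Trans. Amer. Math. Soc. 312 (1989), 487–538.

[TU] A. Thillaisundaram, J. Uria-Albizuri, *The profinite completion of multi-EGS groups*, arXiv:1910.03399.
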